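\documentclass[11pt]{article}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{float}
\usepackage[hidelinks]{hyperref}

\floatstyle{ruled}
\newfloat{algorithm}{tbp}{loa}
\floatname{algorithm}{Algorithm}
\newenvironment{steps}
 {\begin{enumerate}[label=\arabic*:,leftmargin=2.8em,itemsep=0pt,parsep=0pt,topsep=2pt]}
 {\end{enumerate}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\newcommand{\Complete}{\textnormal{\textsc{Complete}}}
\newcommand{\Sweep}{\textnormal{\textsc{Sweep}}}

\title{An $O^*(6.08^n)$-Time Algorithm for the\\Maximum-Cardinality Weakly Stable Matching Problem\\with Ties and Incomplete Lists}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
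We give a deterministic $O^*(6.08^n)$-time algorithm that finds a largest weakly
stable matching in an instance of Stable Marriage with Ties and Incomplete lists
with $n$ men and $n$ women. Miyazaki and Tamaki recently gave the bound
$O^*(22.74^n)$, which becomes $O^*(19.93^n)$ with the best known estimate of the
number of stable matchings. A randomized version of our algorithm finds an optimal
solution in expected $O^*(6.08^k)$ time, where $k$ is the size of that solution.
When ties occur on one side only, we obtain a deterministic bound of $O^*(4^n)$.
\end{abstract}

\section{Introduction}

In the stable marriage problem of Gale and Shapley~\cite{GS}, $n$ men and $n$ women
rank one another, and the goal is a matching in which no two people would both rather
be with each other than with their partners. For strict and complete rankings, such
a matching exists and is computable in quadratic time. The
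books~\cite{GI,Manlove} describe the theory that has grown from this result and its
use in allocation schemes.

Stable Marriage with Ties and Incomplete lists (SMTI) allows a person to rank several
candidates equally and to omit others. A matching is weakly stable if no acceptable
pair would both gain strictly by being matched together. One instance may have weakly
stable matchings of different sizes, and \textsc{Max-SMTI} asks for a largest one.
This problem is NP-hard~\cite{IMMM}, even if all ties are on one side~\cite{MIIMM}.

The first single-exponential algorithm for \textsc{Max-SMTI} is due to Miyazaki and
Tamaki~\cite{MT}. It guesses the set of matched agents and a vector of capacities, and
then lists all stable matchings of an auxiliary instance. If strict instances with
$s$ agents per side have $O(c^s)$ stable matchings, their analysis gives the running
time $O^*((1+2\sqrt c)^{2n})$, where $O^*$ hides polynomial factors. They take
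$c=3.55$ from Palmer and P\'alv\"olgyi~\cite{PP} and obtain $O^*(22.74^n)$.
Kawarabayashi, Wada and Yoneda~\cite{KWY} have since reported a numerical error
in~\cite{PP}, whose correction gives about $4.01$, and have proved that $c=2.999$ is
valid. Combining~\cite{MT} with~\cite{KWY} gives $O^*(19.93^n)$, the best previous
bound that we know. There are instances with roughly $2.28^s$ stable
matchings~\cite{GI}, so no improvement of $c$ can bring the base of this bound
below $16$.

\bigskip
\noindent
{\bf Our results.}
We lower the base to $6.08$ with an algorithm that neither enumerates stable matchings
nor relies on a bound on their number. Lemmas~\ref{lem:correct} and~\ref{lem:time}
together prove the following.

\begin{theorem}\label{thm:main}
\textsc{Max-SMTI} with $n$ agents on each side can be solved deterministically in
$O^*(6.08^n)$ time and $2^{o(n)}$ space.
\end{theorem}

The algorithm is the derandomization of a polynomial-time procedure whose success
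probability depends exponentially only on the size of the solution.

\begin{theorem}\label{thm:random}
There is a randomized polynomial-time algorithm that returns either a weakly stable
matching or \textsc{failure}, and that returns an optimal solution with probability at
least $6.08^{-k}/(8(n+1))$, where $k$ is the size of an optimal solution.
\end{theorem}

Independent repetition therefore meets an optimal solution after expected
$O^*(6.08^k)$ time, in polynomial space. A different argument, given in
Section~\ref{sec:oneside}, does better for one-sided ties.

\begin{theorem}\label{thm:oneside}
If the preference lists of one side contain no ties, then \textsc{Max-SMTI} can be
solved deterministically in $O^*(4^n)$ time and polynomial space.
\end{theorem}

\bigskip
\noindent
{\bf Related work.}
Stability notions for lists with ties were developed by Irving~\cite{Irving}.
In polynomial time, \textsc{Max-SMTI} can be approximated within a factor of
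$1.5$~\cite{McDermid,Kiraly,Paluch}. Marx and Schlotter~\cite{MS} studied parameters
that measure the ties, and Adil et al.~\cite{Adil} used kernelization to prove
fixed-parameter tractability in the solution size. We know of no earlier algorithm
whose dependence on the solution size is single-exponential.

The closest work is~\cite{MT}. From it we take the plan of first fixing, for each
woman, the best man who passes her over, and then finishing with one bipartite
matching computation. Our cutoff-vectors are a variant of the selectors of~\cite{MT},
and thresholds of this kind also appear in Adachi's fixed-point description of
stability~\cite{Adachi}. The difference lies in how we search for them.

Karlin, Oveis Gharan and Weber~\cite{KOW} proved the first simply exponential bound on
the number of stable matchings. The sharper bounds of~\cite{PP,KWY} reveal the agents
in random order and estimate how many options survive. We apply this random-order idea
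directly to preference lists with ties, without rotations, and use it as an algorithm
in the manner of Paturi, Pudl\'ak and Zane~\cite{PPZ}. The derandomization uses
standard tools: limited independence from polynomials~\cite{Joffe}, hitting sets for
combinatorial rectangles~\cite{LLSZ}, and greedy covering of small blocks as
in~\cite{Dantsin}. Theorem~\ref{thm:oneside} combines capacity-vectors as in~\cite{MT}
with the stable improvement cycles of Erdil and Ergin~\cite{EE} and the rejection of a
whole tie at once, as in Irving's algorithm for super-stability~\cite{Irving}.

\section{Basic definitions}

An instance consists of a set $U$ of men and a set $V$ of women with $|U|=|V|=n\ge2$,
a set $E\subseteq U\times V$ of acceptable pairs, and preference lists. The agents on
each side are indexed by $1,\ldots,n$. The list of an agent $x$ divides the neighbors
of $x$ into a sequence of nonempty \emph{tie classes}, best first. The \emph{rank}
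$p_x(z)\in\{1,\ldots,n\}$ of a neighbor $z$ is the position of the class containing $z$.

For a matching $M\subseteq E$, let $M(x)$ be the partner of $x$. The \emph{level} of
$x$ is $\ell_x=p_x(M(x))$ if $x$ is matched, and $\ell_x=\infty$ otherwise. We say that
$x$ \emph{desires} a neighbor $z$ if $p_x(z)<\ell_x$. The matching is \emph{weakly
stable} if no two agents desire each other. Equivalently,
\begin{equation}\label{eq:stable}
 \text{if $z$ desires $x$, then } \ell_x\le p_x(z).
\end{equation}
In particular, only matched agents are desired in a weakly stable matching.
A \emph{rival} at $x$ is an agent $z$ who desires $x$ and satisfies $p_x(z)=\ell_x$.
Thus a rival is tied with $M(x)$ in the list of $x$ and is different from $M(x)$.
We write $\kappa_x$ for the number of rivals at $x$. Levels, desires and rivals always
refer to the matching under discussion.

\section{Description of the algorithm}\label{sec:description}

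\subsection{Basic idea}

We let each man walk down his list and \emph{pass} some of its tie classes. A woman who
has been passed by $m$ must receive a partner at least as good as $m$. This gives her a
cutoff, and a largest matching that respects all cutoffs can be found in polynomial
time.

It remains to guess how far each man walks. Passing $w$ has no effect if a better man
has already passed her, so a man only has to guess the number of \emph{effective}
passes that he makes. When a fraction $y$ of the men have walked, in random order, this
number is at most about $1/y$ on average. Moreover, a man usually has at least two
correct guesses. A correct guess can be lost to rivals at his partner, but these same
rivals create additional correct guesses when the two sides exchange roles.

Algorithm~\ref{alg:outer} tries a family of orders and guesses that is guaranteed to
contain a correct choice. Its ingredients are defined in the next three subsections.

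\begin{algorithm}[H]
\caption{Outer algorithm for \textsc{Max-SMTI}}\label{alg:outer}
\small
\begin{steps}
\item \textbf{For each} of the four modes and each labeling $\lambda\in\Lambda$, \textbf{do}:
\item \quad Split the men of each round into groups.
\item \quad \textbf{For each} choice of integers $b_S\ge0$, one per group $S$, with
      $\sum_S b_S\le B$, \textbf{do}:
\item \qquad \textbf{For each} vector $a$ whose restriction to every group $S$ is in
      $H(S,b_S)$, \textbf{do}:
\item \qquad\quad Set $h\gets\Sweep(\lambda,a)$ and call $\Complete(h)$.
\item \textbf{Return} a largest matching among those found in line 5.
\end{steps}
\end{algorithm}

\subsection{Cutoff-vectors}

A \emph{cutoff-vector} $h$ gives each woman $w$ a value
$h_w\in\{1,\ldots,n\}\cup\{\infty\}$. It determines a cutoff for each man $m$, namely
\[
 h_m=\min\{p_m(w):(m,w)\in E,\ p_w(m)<h_w\},
\]
where $\min\varnothing=\infty$. A matching \emph{fits} $h$ if $\ell_x\le h_x$ for every
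agent $x$.

The subroutine $\Complete(h)$ returns a largest matching that fits $h$, or
\textsc{failure} if there is none. Call an agent \emph{required} if its cutoff is
finite. A matching fits $h$ exactly when it covers all required agents and uses only
edges $(m,w)$ with $p_m(w)\le h_m$ and $p_w(m)\le h_w$. Give each such edge the weight
$1+(n+1)j$, where $j$ is the number of its required endpoints. A maximum-weight matching
covers as many required agents as possible and, subject to this, has as many edges as
possible. Hence $\Complete$ runs in polynomial time.

\subsection{The sweep}

A \emph{mode} consists of two binary choices. The first decides whether the two sides
exchange roles; in either case we call the side that walks the men. The second decides
whether all women break their ties by increasing index or all by decreasing index. This
refines the list of each woman $w$ to a strict order $\prec_w$, with better men first.
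The men's ties are not broken, and ranks keep their original values.

The sweep has $T$ rounds, numbered $0,\ldots,T-1$. A \emph{labeling} $\lambda$ assigns
each man a round, and each man $m$ has an \emph{allowance} $a_m\in\{0,\ldots,n\}$.
A neighbor $w$ of $m$ is \emph{open} to $m$ if no man $m'$ with
$\lambda(m')<\lambda(m)$ and $m'\prec_w m$ has passed her. In particular, openness does
not depend on what the other men of the same round do.

\begin{algorithm}[H]
\caption{The subroutine $\Sweep(\lambda,a)$}\label{alg:sweep}
\small
\begin{steps}
\item \textbf{For} $t=0,1,\ldots,T-1$ and \textbf{each} man $m$ with $\lambda(m)=t$, \textbf{do}:
\item \quad Take the longest initial sequence of tie classes of $m$ that contains, in
      total, at most $a_m$ women open to $m$.
\item \quad Let $m$ \emph{pass} every woman in these classes.
\item \textbf{Return} $h$, where $h_w=\min\{p_w(m):m\text{ passed }w\}$ for each woman $w$.
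\end{steps}
\end{algorithm}

\subsection{Choosing the labels and the allowances}\label{sec:choices}

Put
\[
 r_0=\frac1{1+1/n},\qquad r_t=\frac1{1+t/T}\quad(1\le t<T).
\]
Let $\mu_t$ be the distribution on $\{0,\ldots,n\}$ under which a value of at least $i$
has probability $r_t^{\,i}$, for $0\le i\le n$.

The \emph{randomized algorithm} sets $T=n$. It chooses the mode and all labels
uniformly and independently, draws each $a_m$ independently from $\mu_{\lambda(m)}$,
and returns $\Complete(\Sweep(\lambda,a))$.

Algorithm~\ref{alg:outer} instead takes $T$ to be the least power of two with
$T\ge\sqrt n$, and sets
\[
 d=\lceil 2T\ln n\rceil+1,\qquad
 B=\bigl\lceil 2.604\,n+8\sqrt n\,\ln(n+1)\bigr\rceil .
\]
Let $q$ be the least power of two with $q\ge n$, and identify the men with distinct
elements of the field $\mathbb F_q$. Each polynomial $f$ over $\mathbb F_q$ of degree
less than $d$ gives a labeling, in which $\lambda(m)$ consists of the first $\log_2T$
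bits of $f(m)$. Let $\Lambda$ be the list of these $q^d$ labelings. By polynomial
interpolation, under a uniform member of $\Lambda$ the labels of any $d$ or fewer men
are independent and uniform.

In line 2, the men of each round are split into as few \emph{groups} of size at most
$\lceil\sqrt n\rceil$ as possible. There are at most $T+\sqrt n\le3\sqrt n$ groups in
total. For a group $S$ of round $t$, a \emph{box} is a product of nonempty intervals
of $\{0,\ldots,n\}$, one for each man of $S$. We measure boxes with the product of
$|S|$ copies of $\mu_t$. The set $H(S,b)\subseteq\{0,\ldots,n\}^S$ contains a point of
every box of measure at least $2^{-b}$. It is built greedily, by repeatedly adding a
point that lies in the largest number of such boxes not yet hit.

\section{Correctness}\label{sec:correctness}

We first show that every matching found is weakly stable. We then bound the probability
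that a sweep leads to a given weakly stable matching, and deduce from this bound that
both algorithms work.

\begin{lemma}\label{lem:fit}
(i) Every matching that fits a cutoff-vector is weakly stable.
(ii) A matching fits $h$ if $\ell_w\le h_w$ for every woman $w$, and $h_w\le p_w(m)$
whenever a man $m$ desires $w$.
\end{lemma}
\begin{proof}
For (i), suppose that $w$ desires $m$. Then $p_w(m)<\ell_w\le h_w$, so
$\ell_m\le h_m\le p_m(w)$ and $m$ does not desire $w$. For (ii), if $p_w(m)<h_w$ then
$m$ does not desire $w$, that is, $\ell_m\le p_m(w)$. Taking the minimum over such $w$
gives $\ell_m\le h_m$.
\end{proof}

For the rest of this section, fix a weakly stable matching $M$ and let $k=|M|$. Given a
mode and a labeling, call an edge $(m,w)$ \emph{exposed} if there is no man $m'$ who
desires $w$ and satisfies $\lambda(m')<\lambda(m)$ and $m'\prec_w m$. Let $J_m$ be the
number of exposed edges from $m$ to women he desires. For a matched man $m$, let
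\[
 W_m=\max\{1,\kappa_m\}+
 \begin{cases}1&\text{if $(m,M(m))$ is exposed,}\\0&\text{otherwise.}\end{cases}
\]
Writing $r=r_{\lambda(m)}$, define
\[
 \varphi_m=\begin{cases}
 r^{J_m}\bigl(1-r^{W_m}\bigr)&\text{if $m$ is matched,}\\
 r^{J_m}&\text{if $m$ is unmatched,}\end{cases}
 \qquad\text{and}\qquad K=-\sum_m\ln\varphi_m .
\]
None of these quantities depends on the allowances.

We say that a man $m$ \emph{behaves} in a sweep if he passes every woman he desires,
and every woman who is open to him and whom he passes is either desired by him or equal
to $M(m)$.

\begin{lemma}\label{lem:behave}
Fix a mode and a labeling.
(i) If all men behave, then $M$ fits the vector returned by the sweep.
(ii) Fix allowances for the rounds before round $t$ such that all men of those rounds
behave. Then each man $m$ of round $t$ has an interval $I_m\subseteq\{0,\ldots,n\}$
with $\mu_t(I_m)\ge\varphi_m$ such that $m$ behaves whenever $a_m\in I_m$, whatever the
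remaining allowances are.
\end{lemma}
\begin{proof}
Consider an initial sequence of rounds in which all men behave, and a woman $w$ who was
passed in these rounds. Let $m'$ be the $\prec_w$-first man who passed her in them.
She was open to $m'$, and $m'$ behaved. Together with~\eqref{eq:stable}, this shows that
\begin{equation}\label{eq:first}
 \text{$m'$ desires $w$ or equals $M(w)$, and in both cases } \ell_w\le p_w(m').
\end{equation}

For (i), apply~\eqref{eq:first} to all rounds. It gives $\ell_w\le h_w$ for each woman
who was passed, and the other women have $h_w=\infty$. A man $m$ who desires $w$ has
passed her, so $h_w\le p_w(m)$. Now use Lemma~\ref{lem:fit}(ii).

For (ii), apply~\eqref{eq:first} to the rounds before $t$. For a man $m$ of round $t$
we obtain three facts.
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item If $w$ is open to $m$, then $(m,w)\,$ is exposed. Indeed, every earlier man who
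desires $w$ has passed her.
\item If $w$ desires $m$, then $w$ is open to $m$. Indeed, every earlier man who passed
$w$ has rank at least $\ell_w>p_w(m)$ in her list.
\item If $m$ is matched and $(m,M(m))$ is exposed, then $M(m)$ is open to $m$. Indeed,
the first among the earlier men who passed $M(m)$, if there is one, is not $m$. He
therefore desires $M(m)$, and so does not precede $m$ in her order.
\end{enumerate}
The women desired by $m$ form his tie classes of rank less than $\ell_m$. Let $j$ of
them be open to him. Then $j\le J_m$ by (a), and $m$ passes all these classes if
$a_m\ge j$.

Call a woman \emph{foreign} if she is open to $m$, is not desired by $m$, and is not
$M(m)$. If there is no foreign woman, take $I_m=\{j,\ldots,n\}$, which has measure
$r_t^{\,j}\ge\varphi_m$. This case includes all unmatched men, because they desire all
their neighbors.

Otherwise, let $C$ be the first class of $m$ that contains a foreign woman. Its rank is
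at least $\ell_m$. Let $j'\le n$ be the number of women open to $m$ in the classes up to
and including $C$. If $a_m<j'$, then $m$ does not pass $C$. Hence $m$ behaves for every
allowance in $I_m=\{j,\ldots,j'-1\}$, and
\[
 \mu_t(I_m)=r_t^{\,j}\bigl(1-r_t^{\,j'-j}\bigr).
\]
The difference $j'-j$ counts the open women in the classes from rank $\ell_m$ up to
$C$. These include at least one foreign woman. They include all $\kappa_m$ rivals at
$m$, who have rank $\ell_m$ and are open by (b). By (c), they also include $M(m)$ if
$(m,M(m))$ is exposed, and $M(m)$ is neither foreign nor a rival. Thus $j'-j\ge W_m$,
and $\mu_t(I_m)\ge\varphi_m$.
\end{proof}

The next inequality expresses the benefit of exchanging the two sides. For $0<y\le1$
and integers $i,j\ge0$, put $r=1/(1+y)$ and $i^*=\max\{1,i\}$. Let $s_u=-\ln(1-r^u)$ for
$u\ge1$, and define
\[
 \sigma_y(i,j)=s_{i^*+1}+\min\{1,jy/2\}\,(s_{i^*}-s_{i^*+1}).
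\]

\begin{lemma}\label{lem:pair}
For all $i,j\ge0$, we have $\sigma_y(i,j)+\sigma_y(j,i)\le2\sigma_y(1,1)$.
\end{lemma}
\begin{proof}
The sequence $s_u$ is decreasing, and $s_1-s_2=\ln(1+r)$. Hence
$\sigma_y(i,j)\le s_{i^*}$ and $2\sigma_y(1,1)=2s_2+y\ln(1+r)$. By symmetry, assume
$i\le j$. If $j\le1$, both terms are at most $\sigma_y(1,1)$. If $i\ge2$, both are at
most $s_2$.

Let $i\le1$ and $j\ge2$. Since $\sigma_y(j,i)\le s_j$, it suffices to prove
\[
 \theta\ln(1+r)\le s_2-s_j,\qquad\text{where }\theta=\min\{1,jy/2\}-y\in[0,1].
\]
For $j=2$, both sides are zero. In the other cases we use
$\theta\ln(1+r)\le\ln(1+\theta r)$. For $j=3$ we have $\theta\le1/3\le r/(1+r)$, because
$r\ge1/2$, and $s_2-s_3=\ln(1+r^2/(1+r))$. For $j\ge4$ we have $\theta\le1-y\le r$ and
$s_2-s_j\ge s_2-s_4=\ln(1+r^2)$.
\end{proof}

The base of our running time is $e^\gamma=6.078\ldots$, where
\[
 \gamma=\frac{\pi^2}{12}+7\ln2-\frac{15}4\ln3+\frac14=1.80470\ldots .
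\]

\begin{lemma}\label{lem:cost}
Choose the mode uniformly at random. Independently of it, choose uniform labels that
are either fully independent, or $d$-wise independent with $d\ge2T\ln n+1$. Then
\[
 \mathbb E[K]\le\gamma k+\frac kT\bigl(1+\ln(n+1)\bigr)+1 .
\]
\end{lemma}
\begin{proof}
Write $y_t=t/T$ and $K=K_1+K_2$, where
\[
 K_1=\sum_m J_m\ln\frac1{r_{\lambda(m)}},\qquad
 K_2=-\sum_{m\text{ matched}}\ln\bigl(1-r_{\lambda(m)}^{W_m}\bigr).
\]

To bound $K_1$, fix the mode and charge each exposed edge counted in $J_m$ to its
woman. Only the $k$ matched women can be charged. Let $w$ be one of them, and let
$m_1\prec_w m_2\prec_w\cdots$ be the men who desire her; there are at most $n$.
Condition on $\lambda(m_i)=t\ge1$. The edge $(m_i,w)$ is exposed exactly when
$m_1,\ldots,m_{i-1}$ all have labels at least $t$. This has probability
$(1-y_t)^{i-1}$ if the labels are fully independent or $i\le d$. Otherwise it has
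probability at most $(1-1/T)^{d-1}\le n^{-2}$. These conditional probabilities sum over
$i$ to at most $1/y_t+1/n$, and each exposed edge costs $\ln(1+y_t)<1$. For $t=0$ the
sum is at most $n$, and each edge costs $\ln(1+1/n)\le1/n$. Each label has probability
$1/T$, so
\begin{equation}\label{eq:K1}
 \mathbb E[K_1]\le\frac kT\sum_{t=1}^{T-1}\frac{\ln(1+y_t)}{y_t}+\frac kT+1 .
\end{equation}

To bound $K_2$, consider a pair $\{x,z\}$ of $M$. Condition on the events that $x$
plays the man and that $\lambda(x)=t$. If $t=0$, the pair contributes at most
$-\ln(1-r_0)=\ln(n+1)$. Let $t\ge1$. By~\eqref{eq:stable}, an agent who desires $z$ and
precedes $x$ in $\prec_z$ is a rival at $z$. Each rival precedes $x$ under exactly one
of the two tie-breaking directions, and has a label less than $t$ with probability
$y_t$. By the union bound, the edge $(x,z)$ fails to be exposed with probability at most
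$\min\{1,\kappa_zy_t/2\}$. The expected contribution of the pair is therefore at most
$\sigma_{y_t}(\kappa_x,\kappa_z)$. When $z$ plays the man, the corresponding bound is
$\sigma_{y_t}(\kappa_z,\kappa_x)$. The two cases are equally likely, so
Lemma~\ref{lem:pair} gives
\begin{equation}\label{eq:K2}
 \mathbb E[K_2]\le\frac kT\sum_{t=1}^{T-1}\sigma_{y_t}(1,1)+\frac kT\ln(n+1).
\end{equation}

By~\eqref{eq:K1} and~\eqref{eq:K2}, it remains to show that
$\frac1T\sum_{t=1}^{T-1}F(y_t)\le\gamma$ for
\[
 F(y)=\frac{\ln(1+y)}y+\sigma_y(1,1)
 =\frac{\ln(1+y)}y+\ln\frac{(1+y)^2}{y(2+y)}+\frac y2\ln\frac{2+y}{1+y}.
\]
All three terms on the right are positive on $(0,1]$, and the first is decreasing. The
derivative of the second is
\[
 -\frac2{y(1+y)(2+y)}\le-\frac2{3(1+y)},
\]
while the derivative of the third is at most
$\frac12\ln\frac{2+y}{1+y}\le\frac1{2(1+y)}$. Thus $F$ is decreasing, and
$\frac1T\sum_{t=1}^{T-1}F(y_t)\le\int_0^1F(y)\,dy$. The integrals of the three terms are
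\[
 \frac{\pi^2}{12},\qquad 6\ln2-3\ln3,\qquad \ln2-\frac34\ln3+\frac14,
\]
and their sum is $\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:random}]
Every matching returned is weakly stable by Lemma~\ref{lem:fit}(i). Let $M$ be optimal.
Given the mode and the labels, Lemma~\ref{lem:behave}(ii), applied round by round, shows
that all men behave with probability at least $\prod_m\varphi_m=e^{-K}$. In that case
$M$ fits the resulting vector by Lemma~\ref{lem:behave}(i), so $\Complete$ returns a
matching of size at least $k$. By Jensen's inequality and Lemma~\ref{lem:cost} with
$T=n\ge k$, the success probability is at least
\[
 \mathbb E\bigl[e^{-K}\bigr]\ge e^{-\mathbb E[K]}\ge\frac{e^{-\gamma k}}{e^2(n+1)}
 \ge\frac{6.08^{-k}}{8(n+1)}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:correct}
The output of Algorithm~\ref{alg:outer} is a weakly stable matching of maximum
cardinality.
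\end{lemma}
\begin{proof}
Let $M$ be optimal. By Lemma~\ref{lem:fit}(i), it suffices to show that $M$ fits some
vector $h$ generated in line 5. Since $k\le n$ and $T\ge\sqrt n$, Lemma~\ref{lem:cost}
provides a mode and a labeling in $\Lambda$ with
\[
 K\le\gamma n+\sqrt n\,\bigl(1+\ln(n+1)\bigr)+1 .
\]
Fix them, and set $b_S=\lceil-\sum_{m\in S}\log_2\varphi_m\rceil$ for each group $S$.
We have $\gamma/\ln2<2.604$, $1/\ln2<1.5$ and $\ln(n+1)>1$. Hence
\[
 \sum_Sb_S\le\frac K{\ln2}+3\sqrt n\le2.604\,n+7.5\sqrt n\,\ln(n+1)\le B,
\]
so these integers are tried in line 3.

We choose allowances round by round. Suppose that all men of the rounds before $t$
behave, and let $S$ be a group of round $t$. The intervals of
Lemma~\ref{lem:behave}(ii) form a box $\prod_{m\in S}I_m$ of measure at least
$\prod_{m\in S}\varphi_m\ge2^{-b_S}$. This box contains a point of $H(S,b_S)$, which we
use as the allowances of $S$. Doing this for every group of round $t$ makes all men of
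that round behave. The vector $a$ obtained after the last round is tried in line 4, and
$M$ fits $\Sweep(\lambda,a)$ by Lemma~\ref{lem:behave}(i).
\end{proof}

\section{Running time}\label{sec:time}

We first bound the size of the sets used in line 4. Put
$L=\lceil2\lceil\sqrt n\rceil\ln(n+1)\rceil$.

\begin{lemma}\label{lem:hit}
For $0\le b\le B$, the set $H(S,b)$ has at most $2^bL$ points and can be constructed in
$2^{O(\sqrt n\log n)}$ time.
\end{lemma}
\begin{proof}
There are at most $N=(n+1)^{2|S|}$ boxes, and $\ln N\le L$. A random point lies in each
box under consideration with probability at least $2^{-b}$. Thus some point lies in at
least a $2^{-b}$ fraction of those not yet hit. After $2^bL$ greedy steps, fewer than
$Ne^{-L}\le1$ of them remain.

Each step hits a new box, so there are at most $N$ steps. A step examines at most $N$
points and $N$ boxes, whose measures are rational numbers of polynomial length. The
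time is therefore $N^{O(1)}n^{O(1)}=2^{O(\sqrt n\log n)}$.
\end{proof}

\begin{lemma}\label{lem:time}
Algorithm~\ref{alg:outer} uses $O^*(6.08^n)$ time and $2^{o(n)}$ space.
\end{lemma}
\begin{proof}
The set $H(S,b)$ depends only on $|S|$, the round of $S$, and $b$. All these sets can
therefore be computed and stored in advance, in $2^{O(\sqrt n\log n)}$ time and space.
The rest of the algorithm needs polynomial space.

Line 1 has $4q^d=2^{O(\sqrt n\log^2n)}$ iterations. There are at most $3\sqrt n$ groups,
so line 3 has at most $(B+1)^{3\sqrt n}=2^{O(\sqrt n\log n)}$ iterations. By
Lemma~\ref{lem:hit}, the number of iterations of line 4 is at most
\[
 \prod_S2^{b_S}L\le2^BL^{3\sqrt n}=2^{2.604n+O(\sqrt n\log n)}.
\]
Line 5 takes polynomial time. The total is $2^{2.604n+O(\sqrt n\log^2n)}$, which is
$O^*(6.08^n)$ because $2^{2.604}=6.0796\ldots<6.08$.
\end{proof}

\section{Ties on one side}\label{sec:oneside}

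We now prove Theorem~\ref{thm:oneside}. Assume that the men's lists have no ties, and
append a symbol $\bot$ to the end of each of them. Given a cutoff-vector $h$, a man $m$
\emph{points at} the first woman $w$ in his list with $p_w(m)<h_w$, or at $\bot$ if
there is no such woman. A \emph{capacity-vector} assigns a nonnegative integer $c_w$ to
each $w\in V\cup\{\bot\}$, with total $n$.

\begin{algorithm}[H]
\caption{Algorithm for instances in which only women have ties}\label{alg:oneside}
\small
\begin{steps}
\item \textbf{For each} capacity-vector $c$, \textbf{do}:
\item \quad Set $h_w\gets\infty$ for every woman $w$.
\item \quad \textbf{While} more than $c_w$ men point at some woman $w$, \textbf{do}:
\item \qquad Set $h_w\gets\max\{p_w(m):m\text{ points at }w\}$.
\item \quad Call $\Complete(h)$.
\item \textbf{Return} a largest matching among those found in line 5.
\end{steps}
\end{algorithm}

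Among the optimal solutions, let $M$ minimize the sum of the levels of the matched
women. For each man $m$, let $\nu(m)$ be the first woman in his list who desires him,
or $\bot$ if there is none. If $\nu(m)\ne\bot$, then $m$ is matched
by~\eqref{eq:stable}. If $m$ is matched, then $M(m)$ comes strictly before $\nu(m)$ in
his list, by~\eqref{eq:stable} and because $M(m)$ does not desire him. The first lemma
is the improvement-cycle argument of~\cite{EE}.

\begin{lemma}\label{lem:acyclic}
There is no nonempty cyclic sequence of distinct men $m_1,\ldots,m_u$ with
$\nu(m_i)=M(m_{i+1})$ for all $i$, where $m_{u+1}=m_1$.
\end{lemma}
\begin{proof}
Given such a sequence, obtain $M'$ from $M$ by matching each $m_i$ to $\nu(m_i)$. The
same agents are matched. The women on the cycle strictly improve, and the other women
keep their partners. Suppose that $w$ desires $m$ with respect to $M'$. Then she also
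desires him with respect to $M$, so $m$ is matched and $w$ does not come before $\nu(m)$
in his list. Since $M'(m)\in\{M(m),\nu(m)\}$ does not come after $\nu(m)$, he does not
desire $w$ with respect to $M'$. Thus $M'$ is weakly stable, contrary to the choice
of $M$.
\end{proof}

\begin{lemma}\label{lem:oneside}
For the capacity-vector $c_w=|\nu^{-1}(w)|$, the matching $M$ fits the vector $h$ that
reaches line 5 of Algorithm~\ref{alg:oneside}.
\end{lemma}
\begin{proof}
We first show that $\ell_w\le h_w$ holds for all women throughout the while-loop. This
is true initially. As long as it holds, each man $m$ points at $\nu(m)$ or at an earlier
entry of his list: if $\nu(m)$ is a woman $w$, then $p_w(m)<\ell_w\le h_w$.
No woman before $\nu(m)$ desires $m$. Consequently,
\begin{equation}\label{eq:early}
 \text{if $m$ points at $w\ne\nu(m)$, then $w$ is a woman and }\ell_w\le p_w(m)<h_w .
\end{equation}
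If more than $c_w$ men point at $w$, then one of them has $\nu(m)\ne w$.
By~\eqref{eq:early}, line 4 preserves $\ell_w\le h_w$.

When the loop ends, at most $c_w$ men point at each woman $w$. By~\eqref{eq:early}, at
most $c_\bot$ men point at $\bot$. There are $n$ men and the capacities sum to $n$, so
exactly $c_w$ men point at each $w\in V\cup\{\bot\}$.

Let $Z$ be the set of men $m$ who do not point at $\nu(m)$. Take $m\in Z$ and put
$w=\nu(m)$. Exactly $|\nu^{-1}(w)|$ men point at $w$, and $m$ is not among them. Hence
one of them lies outside $\nu^{-1}(w)$. By~\eqref{eq:early}, $w$ is a woman and
$\ell_w<h_w$. She therefore has a partner $m'=M(w)$, and $p_w(m')<h_w$. So $m'$ points
at $w$ or at an earlier woman, and $w$ comes strictly before $\nu(m')$ in his list.
Thus $m'\in Z$.

We have shown that $m\mapsto M(\nu(m))$ maps $Z$ into itself. If $Z$ were nonempty, this
map would have a cycle, contradicting Lemma~\ref{lem:acyclic}. So every man $m$ points
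at $\nu(m)$. His cutoff $h_m$ is then $p_m(\nu(m))$, or $\infty$ if $\nu(m)=\bot$, and in
both cases $\ell_m\le h_m$. Hence $M$ fits $h$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:oneside}]
By Lemmas~\ref{lem:fit}(i) and~\ref{lem:oneside}, Algorithm~\ref{alg:oneside} returns an
optimal solution. Each execution of line 4 strictly decreases a cutoff, so the
while-loop has at most $n^2$ iterations for each capacity-vector. There are
$\binom{2n}n\le4^n$ capacity-vectors, and they can be listed one at a time in polynomial
space.
\end{proof}

\begin{remark*}
With ties on both sides, a man may point at a woman who is tied with his partner, and
the proof of Lemma~\ref{lem:oneside} breaks down. We do not know whether $O^*(4^n)$ time
is achievable for general instances.
\end{remark*}

\end{document}
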